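\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\nd}{\overline{\deg}}
\newcommand{\sd}{\sigma^{(d)}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\title{Degree sums of adjacent sets for matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^\ell_{n,s}$ be the $k$-graph of order $n$ whose edges are the $k$-sets with at least $\ell$ vertices in a fixed set of size $\ell s-1$. Call two $d$-sets adjacent if they differ in one vertex and lie in a common edge. For all $k\ge3$, $2\le d\le k-1$ and $\eta>0$, all large $n$ and all $\eta n\le s\le n/k$, we determine the exact degree sum of adjacent $d$-sets that forces a matching of size $s$ in a $k$-graph without isolated vertices. One of $H^1_{n,s}$, $H^2_{n,s}$ and $H^{k-1}_{n,s}$ is always extremal. For perfect matchings and $k\ge4$, the extremal hypergraph is $H^1_{n,n/k}$ if $(1-1/k)^{k-d}<1/2$, and $H^{k-1}_{n,n/k}$ otherwise.
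\end{abstract}
\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family of $k$-subsets of it, called edges. We write $\nu(H)$ for the largest number of pairwise disjoint edges, that is, the largest size of a \emph{matching}. A matching is \emph{perfect} if it uses every vertex. For $Q\subseteq V(H)$, let $\deg(Q)$ count the edges containing $Q$, and let $\delta_d(H)$ be the least degree of a $d$-set.

The Dirac-type problem asks how large $\delta_d(H)$ must be to force a perfect matching. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} solved it for $d=k-1$. Alon et al.\ \cite{AFHRRS} and Ferber and Jain \cite{FJ} connected the general problem with Feige's conjecture, which was proved in 2026 \cite{Fu}. The edge-count version, the Erd\H os matching conjecture, has since been proved for all large $n$ \cite{CSW,IKK}.

An Ore-type condition bounds only sums of degrees, and so allows some degrees to be small. Sums over the vertices of a non-edge are treated in \cite{BPR,GKLY,WX}. We follow the line of Zhang, Zhao and Lu \cite{ZZL1,ZZL2}, who sum over two vertices of an edge. Two $d$-sets $Q,Q'$ are \emph{adjacent} if $|Q\cup Q'|=d+1$ and some edge contains $Q\cup Q'$. Put
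\[
\sd(H)=\min\{\deg(Q)+\deg(Q'):\ Q,Q'\text{ are adjacent $d$-sets}\}.
\]
For $1\le\ell<k$, let $H^\ell_{n,s}$ have vertex partition $S\cup T$ with $|T|=\ell s-1$ and $|S|=n-|T|$, and let its edges be all $k$-sets with at least $\ell$ vertices in $T$. For $2\le s\le n/k$ it has no isolated vertex and no matching of size $s$.

\begin{theorem}\cite{ZZL2}\label{thm:ZZL}
Let $n$ be large and $s\le n/3$. Every $3$-graph $H$ of order $n$ with no isolated vertex and $\sigma^{(1)}(H)>2(s-1)(n-1)$ has a matching of size $s$.
\end{theorem}

Here $H^2_{n,s}$ is extremal, whereas $H^1_{n,s}$ is extremal for minimum vertex degree \cite{KOT}. Zhang and Lu \cite{ZL} conjectured that the degree sum threshold falls to $2\delta_1(H^1_{n,s})$ once subgraphs of $H^2_{n,s}$ are excluded. This would have given an Ore-type theorem that contains the Dirac-type theorem. Wang and Zhang \cite{WZ} disproved the conjecture, and showed that after this exclusion $(3/5+o(1))n^2$ suffices for a perfect matching.

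We prove the analogue of Theorem \ref{thm:ZZL} for every $k$, every $d\ge2$ and every linear matching size. Throughout the paper,
\[
k\ge3,\qquad 2\le d\le k-1,\qquad r=k-d,\qquad
h=\begin{cases}2&\text{if }r=2,\\1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:values}
For $2\le s\le n/k$ we have $\sd(H^{k-1}_{n,s})=2\binom{(k-1)s-d}{r}$ and
\[
\sd(H^h_{n,s})=\begin{cases}
n+s-k&\text{if }r=1,\\
2(s-1)(n-d)&\text{if }r=2,\\
2\binom{n-d}{r}-2\binom{n-d-s+1}{r}&\text{if }r\ge3.
\end{cases}
\]
\end{proposition}

\begin{theorem}\label{thm:main}
For all $k\ge3$, $2\le d\le k-1$ and $\eta>0$ there is $n_0$ with the following property. Let $n\ge n_0$ and $\eta n\le s\le n/k$. If $H$ is a $k$-graph of order $n$ with no isolated vertex and
\[
\sd(H)>\max\{\sd(H^h_{n,s}),\ \sd(H^{k-1}_{n,s})\},
\]
then $H$ has a matching of size $s$.
\end{theorem}

The bound is best possible by its definition. Comparing the two terms at $s=n/k$ gives the following.

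\begin{corollary}\label{cor:pm}
Let $n\in k\mathbb Z$ be large and $\rho=(1-1/k)^{r}$. Among $k$-graphs of order $n$ with no isolated vertex and no perfect matching, the maximum of $\sd$ is
\[
\begin{cases}
4n/3-3&\text{if }k=3,\\
2\binom{n-n/k-d}{r}&\text{if }k\ge4\text{ and }\rho>1/2,\\
2\binom{n-d}{r}-2\binom{n-d-n/k+1}{r}&\text{if }\rho<1/2.
\end{cases}
\]
\end{corollary}

In the last case the threshold is exactly $2\delta_d(H^1_{n,n/k})$. There the Ore-type theorem does contain the exact Dirac-type theorem, with no exceptional family. Our hypothesis puts no condition on $d$-sets of degree zero. In particular, for $k\ge4$ and large $n$, the case $d=k-1$ contains the positive codegree theorem of Mycroft and Z\'arate-Guer\'en \cite{MZ}, which followed work of Halfpap and Magnan \cite{HM}.

The proof needs $d\ge2$, so it does not settle the conjecture on vertex degree sums posed in \cite{WZ}. It also does not give the exact threshold when $s=o(n)$.

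Proposition \ref{prop:values} is checked in Section 2. Section 3 reduces Theorem \ref{thm:main} to three lemmas and collects the tools. Section 4 contains an absorbing lemma, and Sections 5--7 prove the three lemmas.

\medskip
\noindent{\bf Notation.}
A set is \emph{supported} if it lies in an edge, and two vertices are \emph{neighbors} if they form a supported pair. We write $Q+z$ and $Q-z$ for $Q\cup\{z\}$ and $Q\setminus\{z\}$, and $a_+=\max\{a,0\}$. For a $k$-graph $G$ of order $n$ and a $d$-set $Q$, let
\[
\nd(Q)=r!\deg(Q)/n^r,\qquad \bar\sigma(G)=r!\,\sd(G)/n^r.
\]
Thus $\nd(Q)$ is the probability that $r$ independent uniform vertices complete $Q$ to an edge. We call $Q$ \emph{heavy} if $\nd(Q)\ge\bar\sigma(G)/2$. Of two adjacent sets, at least one is heavy.

For $w:V(G)\to[0,1]$, an edge $e$ is \emph{covered} by $w$ if $\sum_{v\in e}w(v)\ge1$. We regard functions on $V(G)$ as random variables, evaluated at a uniform vertex.

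\section{Proof of Proposition \ref{prop:values}}

In $H^\ell_{n,s}$ the degree of a $d$-set is a nonincreasing function of its number of vertices in $S$, and an edge has at most $k-\ell$ vertices in $S$.

For $\ell=k-1$, the minimum is therefore attained by two adjacent sets that share a vertex of $S$. Such sets exist since $d\ge2$, and each has degree $\binom{|T|-d+1}{r}$.

For $\ell=1$ and $r\ge3$, it is attained by two subsets of $S$, each of degree $\binom{n-d}{r}-\binom{n-d-|T|}{r}$.

For $\ell=r\le2$, an edge has at most $d$ vertices in $S$. The minimum is attained by a subset of $S$ and a set with exactly one vertex in $T$. Their degree sum is $|T|+n-k+1$ if $r=1$, and
\[
\binom{|T|}{2}+\binom{n-d}{2}-\binom{n-d-|T|+1}{2}=(|T|-1)(n-d)
\]
if $r=2$. Now substitute $|T|=\ell s-1$. \qed

\section{Outline of the proof of Theorem \ref{thm:main} and preliminaries}

Suppose that Theorem \ref{thm:main} fails. Then there is a sequence of counterexamples $(H,n,s)$ with $n\to\infty$ and $s/n\to x\in(0,1/k]$. We fix such a sequence for the rest of the paper, and pass to subsequences freely. Implicit constants may depend on $k$ and $x$. Define
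\[
f(x)=\begin{cases}1+x&\text{if }r=1,\\4x&\text{if }r=2,\\2-2(1-x)^r&\text{if }r\ge3,\end{cases}
\qquad F(x)=\max\{f(x),\,2((k-1)x)^r\}.
\]
By Proposition \ref{prop:values},
\begin{equation}\label{eq:F}
\bar\sigma(H)\ge F(x)-o(1).
\end{equation}
We have $F(1/k)\ge2\max\{\rho,1-\rho\}>1$, because $\rho=(1-1/k)^r\ne1/2$.

Call the sequence \emph{$\ell$-extremal} if there are partitions $V(H)=S_0\cup T_0$ with $|T_0|=(\ell x+o(1))n$ such that only $o(n^k)$ edges have fewer than $\ell$ vertices in $T_0$. The next three lemmas together give a contradiction, and so prove the theorem.

\begin{lemma}\label{lem:stab}
Some subsequence is $(k-1)$-extremal or $h$-extremal.
\end{lemma}
\begin{lemma}\label{lem:extA}
If the sequence is $(k-1)$-extremal, then $\nu(H)\ge s$ for large $n$.
\end{lemma}
\begin{lemma}\label{lem:extB}
If the sequence is $h$-extremal, then $\nu(H)\ge s$ for large $n$.
\end{lemma}

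To prove Lemma \ref{lem:stab} we pass to a fractional vertex cover, as in \cite{AFHRRS,FJ}. Under a minimum degree condition one would then apply Feige's inequality to the link of the $d$ lightest vertices. For us that set may have degree zero. We instead build a light supported set one vertex at a time, an idea from \cite{KM,MZ}, and lower the weights by suitable quantiles. After this, either Feige's inequality applies to a single heavy set, or two adjacent sets can be bounded together.

We use four known results. The first is Feige's inequality \cite{Fu}; for the equality case see \cite{CLZ,CSW}.

\begin{lemma}\cite{Fu,CLZ,CSW}\label{lem:Feige}
Let $X_1,\dots,X_m$ be independent copies of a nonnegative variable $X$ with $\E X\le\mu\le1/(m+1)$. Then $\PP(X_1+\dots+X_m\ge1)\le1-(1-\mu)^m$. Equality holds only if $\PP(X=1)=\mu$ and $\PP(X=0)=1-\mu$.
\end{lemma}

The second is the fractional form of the Frankl--R\"odl--Pippenger theorem.

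\begin{lemma}\cite{Kahn}\label{lem:nibble}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Give the edges of a $k$-graph $G$ nonnegative weights, with total at most $1$ at each vertex and at most $\delta$ at each pair. Then $\nu(G)$ is at least $1-\varepsilon$ times the total weight.
\end{lemma}

\begin{lemma}\cite{LM}\label{lem:LM}
For all $c,\delta>0$ there is $\beta>0$ such that the following holds for $k$-graphs $G$ of large order $n$. Suppose that for any two vertices $y,z$ there are at least $cn^{2k-1}$ sets $B$ of size $2k-1$ such that $G[B+y]$ and $G[B+z]$ have perfect matchings. Then there is a set $A$ with $|A|\le\delta n$ such that $G[A\cup W]$ has a perfect matching whenever $W\cap A=\emptyset$, $|W|\le\beta n$ and $k$ divides $|W|$.
\end{lemma}

\begin{lemma}\cite{DH}\label{lem:DH}
A $k$-partite $k$-graph with parts of size $m$ and minimum vertex degree at least $(1-1/k)m^{k-1}$ has a perfect matching.
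\end{lemma}

We next record what the degree sum condition says about smaller sets.

\begin{lemma}\label{lem:local}
Let $G$ be a $k$-graph of order $n$ with $\bar\sigma(G)=2\theta\ge\gamma>0$. If $r=1$, assume also that $2\theta\ge1+\gamma$. Let $Q$ be a nonempty supported set.
\begin{enumerate}
\item[(a)] If $|Q|<d$, then $Q$ lies in a heavy set, and $Q+z$ is supported for at least $\theta^{1/r}n$ vertices $z\notin Q$.
\item[(b)] If $|Q|=d$ and $2\theta\ge1+\gamma$, then $\nd(Q)\ge\gamma$.
\item[(c)] If $|Q|<d$, then $\deg(Q)\ge cn^{k-|Q|}$, where $c=c(k,\gamma)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge through $Q$ contains two adjacent $d$-sets through $Q$. One is heavy, and its link spans at least $\theta^{1/r}n$ vertices. This gives (a). Part (b) holds because $\nd\le1$.

By (a), it suffices to prove (c) when $|Q|=d-1$. For $r=1$ this follows from (a) and (b). For $r\ge2$, let $Y=\{y:Q+y\text{ is heavy}\}$ and fix $y\in Y$. An edge through $Q$ has at most one vertex outside $Q\cup Y$. So every edge through $Q+y$ has another vertex in $Y$, whence $\theta\le r|Y|/n$. Now sum the degrees of the sets $Q+y$ over $Y$.
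\end{proof}

Approximate covers like the following are also used in \cite{CLZ,CSW}.

\begin{lemma}\label{lem:cover}
For every $\varepsilon>0$ there is $C$ such that every $k$-graph $G$ of order $n$ has a function $w:V(G)\to[0,1]$ with $\E w\le\nu(G)/n+\varepsilon$ that covers all but at most $Cn^{k-1}$ edges.
\end{lemma}
\begin{proof}
We may assume that $\varepsilon$ is small. Take $\delta$ from Lemma \ref{lem:nibble}. Maximize the total edge weight subject to total at most $1$ at each vertex and weight in $[0,\delta n^{2-k}]$ on each edge. The maximum is at most $\nu(G)/(1-\varepsilon)\le n$.

By duality there are $w_0(v),z(e)\ge0$ with $z(e)+\sum_{v\in e}w_0(v)\ge1$ for every edge, and with $\sum_vw_0(v)+\delta n^{2-k}\sum_ez(e)$ equal to this maximum. At most $n^{k-1}/(\delta\varepsilon)$ edges have $z(e)>\varepsilon$. Take $w=\min\{1,w_0/(1-\varepsilon)\}$.
\end{proof}

\begin{lemma}\label{lem:sample}
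Let $1/n\ll1/N\ll c,\delta,1/k$. Let $G$ be a $k$-graph of order $n$ with $\delta_1(G)\ge cn^{k-1}$, and let $w:V(G)\to[0,1]$. Choose a uniform $N$-set $U$, possibly conditioned to contain one prescribed vertex. With probability at least $1-\delta$, the $k$-graph $G[U]$ has no isolated vertex, $\bar\sigma(G[U])\ge\bar\sigma(G)-\delta$, and the distribution functions of $w$ on $U$ and on $V(G)$ differ by at most $\delta$ everywhere.
\end{lemma}
\begin{proof}
We may sample the vertices independently, since a repetition has probability $O(N^2/n)$. Condition on $d$ of them. Their normalized degree in the sample has mean within $O(1/N)$ of that in $G$, and each other sampled vertex affects it by $O(1/N)$. By the bounded differences inequality, an error above $\delta/2$ has probability $e^{-\Omega(\delta^2N)}$. The same argument applies to vertex degrees. Take a union bound, and note that sets adjacent in $G[U]$ are adjacent in $G$. The last assertion follows from the Dvoretzky--Kiefer--Wolfowitz inequality.
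\end{proof}

The following lemma finishes both extremal cases. Given $\ell$ and a partition $S\cup T$, a $k$-set is \emph{standard} if it has exactly $\ell$ vertices in $T$.

\begin{lemma}\label{lem:finish}
Let $1\le\ell<k$ and $V(H)=S\cup T$, where $|T|=(\ell x+o(1))n$. Suppose that
\begin{enumerate}
\item[(i)] all but $o(n^k)$ standard sets are edges;
\item[(ii)] every vertex lies in $\Omega(n^{k-1})$ standard edges;
\item[(iii)] if $x=1/k$, then $\Omega(n^k)$ edges have exactly $\ell+1$ vertices in $T$;
\item[(iv)] if $|T|=\ell s-m$ with $m\ge1$, then there are $m$ disjoint edges, each with fewer than $\ell$ vertices in $T$.
\end{enumerate}
Then $\nu(H)\ge s$ for large $n$.
\end{lemma}
\begin{proof}
We choose edges in stages and delete their vertices. Let $s'$ denote the number of edges still needed; at least $ks'$ vertices always remain.

First take the $o(n)$ edges in (iv), if any. Now $|T|\ge\ell s'$. If $|S|=(k-\ell)s'-m'$ with $m'\ge1$, then $x=1/k$ and $m'=o(n)$, and we take $m'$ disjoint edges from (iii). In either case we arrive at $|T|\ge\ell s'$ and $|S|\ge(k-\ell)s'$. Taking standard edges preserves these inequalities.

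By (i), all but $o(n)$ vertices lie in only $o(n^{k-1})$ standard non-edges. Cover the remaining exceptions greedily by standard edges, using (ii). We still have $s'=\Omega(n)$. Choose $\ell$ disjoint $s'$-sets in $T$ and $k-\ell$ in $S$, and apply Lemma \ref{lem:DH}.
\end{proof}

Finally, for $r\ge3$ and $u=(r+1)\xi$, put
\begin{align*}
g_1(\xi)&=2(r\xi)^r+r(r\xi)^{r-1}(1-r\xi),\\
g_2(\xi)&=2u^r-(r\xi)^r+r(1-u)\big(u^{r-1}-(r\xi)^{r-1}\big).
\end{align*}

\begin{lemma}\label{lem:num}
If $r\ge3$ and $0<x\le1/k$, then $\max\{g_1(x),g_2(x)\}<F(x)$.
\end{lemma}
\begin{proof}
We have $x\le x_0:=1/(r+2)$. The function $f(\xi)/\xi$ is strictly decreasing, and we first show that each $g_i(\xi)/\xi$ is nondecreasing on $(0,x_0]$. With $t=r\xi$, the function $g_1/t=rt^{r-2}-(r-2)t^{r-1}$ increases on $[0,1]$. Also $g_2(\xi)=\xi^{r-1}(c_1-c_2\xi)$, where
\[
c_1=r(r+1)^{r-1}-r^r,\qquad c_2=(r+1)c_1-\big(2(r+1)^r-r^r\big)\le(r-1)c_1.
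\]
So $(g_2/\xi)'\ge c_1\xi^{r-3}\big(r-2-(r-1)^2/(r+2)\big)\ge0$.

It remains to compare the values at $x_0$. Put $q=((r+1)/(r+2))^r$ and $a=r/(r+1)$. The number $q$ decreases with $r$, so $f(x_0)=2-2q\ge0.976$. On the other hand $g_1(x_0)=4(r/(r+2))^r\le0.864$. Next,
\[
g_2(x_0)-f(x_0)=q(4+a-2a^r)-2.
\]
For $r\ge5$ this is at most $(6/7)^5(5-2/e)-2<0$. For $r=4$ it is negative, as $q<1/2$ and $a<2a^4$. For $r=3$ it is zero.

Hence $g_i(x)<f(x)$ unless $r=3$ and $x=1/5$. In that case $k=5$, and $g_i(x)\le f(x)<1<F(x)$.
\end{proof}

\section{Absorbing lemma}

We use the absorbing method of \cite{RRS}, through Lemma \ref{lem:LM}. A version for vertex degree sums appears in \cite{WZ}.

\begin{lemma}\label{lem:abs}
For all $\gamma,\delta>0$ there is $\beta>0$ such that the following holds for large $n$. Every $k$-graph $G$ of order $n$ with no isolated vertex and $\bar\sigma(G)\ge1+\gamma$ has a set $A$ as in the conclusion of Lemma \ref{lem:LM}.
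\end{lemma}
\begin{proof}
Let $y,z$ be neighbors. By Lemma \ref{lem:local}(b) or (c), they lie in $\Omega(n^{k-2})$ common edges. So there are $\Omega(n^{d-1})$ sets $P$ of size $d-1$ for which $P+y$ and $P+z$ are adjacent. For each $P$, the links of these two sets share at least $\gamma n^r/r!$ members. Therefore $\Omega(n^{k-1})$ sets of size $k-1$ form an edge with both $y$ and $z$.

By Lemma \ref{lem:local}(a), every vertex has at least $(1+\gamma)n/2$ neighbors. Hence any two vertices $y,z$ have at least $\gamma n$ common neighbors $v$. Choose $B_1$ in the common link of $y,v$ and $B_2$ in the common link of $v,z$, disjoint from each other and from $\{y,z\}$. This gives $\Omega(n^{2k-1})$ sets $B=B_1\cup B_2\cup\{v\}$ as required in Lemma \ref{lem:LM}.
\end{proof}

\section{Proof of Lemma \ref{lem:stab}}

Let $\Lambda_\ell$ be the distribution with mass $\ell x$ at $1/\ell$ and its remaining mass at $0$. The main step is the following.

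\begin{claim}\label{cl:frac}
Consider a sequence of $k$-graphs $G$ with no isolated vertex and $\bar\sigma(G)\ge F(x)-o(1)$. Let $w:V(G)\to[0,1]$ cover every edge, with $\min w=0$ and $\E w\le x+o(1)$. Then, along a subsequence, $w$ converges in distribution to $\Lambda_{k-1}$ or $\Lambda_h$.
\end{claim}
\begin{proof}
We assume that all bounded parameters converge. Let $\theta=\bar\sigma(G)/2$.

Choose $v_1$ with $w(v_1)=0$. For $2\le i\le d-1$, let $v_i$ be a lightest new vertex such that $\{v_1,\dots,v_i\}$ is supported. Let $P=\{v_1,\dots,v_{d-1}\}$, and let $L$ be the link of $P$, an $(r+1)$-graph. Every non-isolated vertex of $L$ was available at each step, so it weighs at least as much as each $v_i$.

Let $c\ge0$ be least such that $\PP(w>c)<\theta^{1/r}$. By Lemma \ref{lem:local}(a), some non-isolated vertex of $L$ has weight at most $c$. Hence
\begin{equation}\label{eq:P}
\sum_{v\in P}w(v)\le(d-2)c.
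\end{equation}
Also $\PP(w\ge c)\ge\theta^{1/r}\ge(k-1)x-o(1)$, and so
\[
\E(w-c)_+\le x\big(1-(k-1)c\big)+o(1).
\]
Thus $\lim c\le1/(k-1)$. If equality holds, the bounds on $\PP(w\ge c)$ and $\E w$ force convergence to $\Lambda_{k-1}$. Assume therefore that $\lim c<1/(k-1)$. We can then choose $\xi\to x$ with $\E(w-c)_+\le\xi(1-(k-1)c)$. Put $u=(r+1)\xi$; its limit is less than $1$.

Let $y$ be a lightest vertex such that $P+y$ is heavy. Let $c^*\ge c$ be least such that $c^*\ge w(y)$ or $\PP(w>c^*)\le u$, and put
\[
\tau=1-(d-2)c-(r+1)c^*.
\]
If $c^*>c$, then $\PP(w\ge c^*)>u$, and consequently
\[
\E(w-c^*)_+<\xi(1-(k-1)c)-u(c^*-c)=\xi\tau.
\]
So, whether or not $c^*>c$, we have $\tau>0$, and $Z=(w-c^*)/\tau$ satisfies $\E Z_+\le\xi$. By \eqref{eq:P},
\begin{equation}\label{eq:Z}
\sum_{v\in e}Z(v)\ge1\qquad\text{for every }e\in L.
\end{equation}

Put $b=Z(y)$. We may assume that $b$ converges in $[-\infty,\infty]$, and that $Z$ converges in distribution there to a variable $Y$. Then $\E Y_+\le x$. It suffices to show that $Y$ has distribution $\Lambda_h$. Indeed, $w=c^*+\tau Z$ is bounded and $\tau\ge1-(k-1)c^*$, so in the limit we obtain
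\[
x\ge c^*+\tau x\ge x+c^*\big(1-(k-1)x\big).
\]
This gives $c^*\to0$ and $\tau\to1$, and hence $w$ converges to $\Lambda_h$.

Below, $Z_i$ and $Y_i$ denote independent copies. The events whose limits we take are closed, so the Portmanteau theorem applies.

\medskip
\noindent{\bf Case 1.} $b\le0$.

By \eqref{eq:Z}, $\theta\le\nd(P+y)\le\PP(Z_1+\dots+Z_r\ge1)$. Lemma \ref{lem:Feige} now gives
\[
f(x)/2\le\PP\Big(\sum_{i\le r}Y_i\ge1\Big)\le\PP\Big(\sum_{i\le r}(Y_i)_+\ge1\Big)\le1-(1-x)^r.
\]
This is impossible for $r\le2$. For $r\ge3$, equality holds throughout, so $Y_+$ has distribution $\Lambda_1$. If $Y$ could be negative, samples with one value $1$ and all other values negative would make the middle inequality strict. Thus $Y$ has distribution $\Lambda_1$.

\medskip
\noindent{\bf Case 2.} $b>0$.

Now $\PP(Z>0)\le u$, and $\PP(Z>0)^r<\theta$ by the choice of $c$. Since $\nd(P+y)\ge\theta$, the vertex $y$ has a neighbor $z$ in $L$ with $Z(z)\le0$. Therefore
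\begin{equation}\label{eq:yz}
\nd(P+y)+\nd(P+z)\ge F(x)-o(1).
\end{equation}
If $Z(v)<b$, then $P+v$ is not heavy. It follows that
\begin{equation}\label{eq:one}
\text{each edge of $L$ has at most one vertex $v$ with $Z(v)<b$.}
\end{equation}

\noindent{\bf Case 2.1.} $r=1$.

By \eqref{eq:Z} and \eqref{eq:one}, the left side of \eqref{eq:yz} is at most $\PP(Z\ge1-b)+\PP(Z\ge\max\{1,b\})$. In the limit,
\[
1+x\le\PP(Y\ge1-b)+\PP(Y\ge\max\{1,b\}).
\]
Markov's inequality forces $b\le1$ and $\PP(Y\ge1)=x$, and then $Y\ge1-b\ge0$ almost surely. So $Y$ has distribution $\Lambda_1$.

\medskip
\noindent{\bf Case 2.2.} $r=2$.

The two terms in \eqref{eq:yz} are at most the probabilities of
\[
A=\{Z_1+Z_2\ge1-b,\ \max\{Z_1,Z_2\}\ge b\},\qquad
B=\{Z_1+Z_2\ge1,\ \min\{Z_1,Z_2\}\ge b\}.
\]
We have $B\subseteq A$. The sum $(Z_1)_++(Z_2)_+$ is at least $\max\{b,1-b\}\ge1/2$ on $A$, and at least $1$ on $B$. Hence
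\begin{equation}\label{eq:pt}
\mathbf 1_A+\mathbf 1_B\le2(Z_1)_++2(Z_2)_+.
\end{equation}
The limit of $b$ is finite, since otherwise $\PP(A)\to0$. Inequality \eqref{eq:pt} also holds in the limit. There the left side has mean at least $4x$ and the right side has mean at most $4x$. So $\E Y_+=x$ and equality holds almost surely.

In particular, $(Y_1)_++(Y_2)_+\in\{0,1/2,1\}$ almost surely. Since $\PP(Y\le0)\ge1-3x>0$, this forces $Y_+\in\{0,1/2\}$. When $Y_1=1/2$ and $Y_2\le0$, equality in \eqref{eq:pt} requires $A$ to occur. Thus $b\le1/2$ and $Y_2\ge1/2-b\ge0$. So $Y$ has distribution $\Lambda_2$.

\medskip
\noindent{\bf Case 2.3.} $r\ge3$.

We show that this case cannot occur. Let $p=\PP(Z\ge b)$. If $p\le r\xi$, then \eqref{eq:one} bounds the left side of \eqref{eq:yz} by
\[
p^r+\PP(\Bin(r,p)\ge r-1)\le g_1(\xi).
\]

Suppose that $p>r\xi$. As $pb\le\xi$, we have $rb<1$. The variable $X=(Z-b)_+/(1-rb)$ satisfies
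\[
\E X\le\frac{\xi-pb}{1-rb}\le\xi.
\]
Using extra randomness, choose an event $D\supseteq\{Z>0\}$ of probability exactly $u$. Then $\E(X\mid D)\le1/(r+1)$.

If $r$ samples complete $P+z$ to an edge, they all have $Z\ge b$. They therefore lie in $D$, and their $X$-values sum to at least $1$. Lemma \ref{lem:Feige} gives
\[
\nd(P+z)\le u^r\Big(1-\Big(\frac r{r+1}\Big)^r\Big)=u^r-(r\xi)^r.
\]
If $r$ samples complete $P+y$, at most one lies outside $D$. When one does, the other $r-1$ have $Z\ge b$ and $Z$-sum at least $1-b$, so their $X$-sum is at least $1$. Applying Lemma \ref{lem:Feige} to these $r-1$ samples gives
\[
\nd(P+y)\le u^r+r(1-u)\big(u^{r-1}-(r\xi)^{r-1}\big).
\]
The last two bounds add up to $g_2(\xi)$. Thus for either range of $p$, inequality \eqref{eq:yz} contradicts Lemma \ref{lem:num}.
\end{proof}

We now prove Lemma \ref{lem:stab}. Fix a small $\delta>0$. There are $\beta>0$ and, for large $n$, an induced subgraph $H'$ of order $n'\ge(1-\delta)n$ with
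\[
\nu(H')\le\min\{x+\delta,\ 1/k-\beta/k\}\,n'.
\]
If $x<1/k$, take $H'=H$. If $x=1/k$, then $F(x)>1$, and we take $H'=H-A$ with $A$ and $\beta$ from Lemma \ref{lem:abs}. Any matching in $H'$ must leave more than $\beta n$ vertices uncovered. Otherwise $A$ would absorb all but fewer than $k$ of them, giving $\nu(H)=\lfloor n/k\rfloor\ge s$.

By Lemma \ref{lem:local}(c), $\delta_1(H')=\Omega(n^{k-1})$. Also $\bar\sigma(H')\ge\bar\sigma(H)-O(\delta)$.

Apply Lemma \ref{lem:cover} to $H'$ with $\varepsilon\ll\beta,\delta$, and obtain $w$. Then apply Lemma \ref{lem:sample} with error $\varepsilon$. The expected number of uncovered edges in the sample tends to zero. So there is a set $U$ satisfying the conclusions of that lemma such that $w$ covers every edge of $G=H'[U]$.

The mean $\mu$ of $w$ on $U$ satisfies $\mu<1/k$ and $\mu\le x+2\delta$. Put $a=\min_Uw$, and define on $V(H')$
\[
w'=\min\Big\{1,\frac{(w-a)_+}{1-ka}\Big\}.
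\]
Every edge covered by $w$ is covered by $w'$. On $U$, the function $w'$ has minimum $0$ and mean at most $(\mu-a)/(1-ka)\le\mu$. As $w'$ is a monotone function of $w$, its distribution functions on $U$ and $V(H')$ differ by at most $\varepsilon$.

Now let $\delta\to0$ slowly enough that only $o(n^k)$ edges of $H'$ are uncovered. By \eqref{eq:F} and Claim \ref{cl:frac}, along a subsequence the distribution of $w'$ on $V(H')$ tends to $\Lambda_\ell$ for some $\ell\in\{h,k-1\}$.

Let $T_0=\{v:w'(v)>1/(2\ell)\}$, so that $|T_0|=(\ell x+o(1))n$. All but $o(n)$ vertices of $H$ have weight within $o(1)$ of $0$ or $1/\ell$. A $k$-set of such vertices with fewer than $\ell$ members in $T_0$ has weight at most $1-1/\ell+o(1)$, and so is uncovered. Hence the subsequence is $\ell$-extremal. \qed

\section{Proof of Lemma \ref{lem:extA}}

Let $\ell=k-1$ and $p=(k-1)x$, so that $\bar\sigma(H)\ge2p^r-o(1)$. Only $o(n^k)$ edges have two or more vertices in $S_0$.

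Every vertex lies in a heavy set. Such a set has degree greater than $\binom{(k-1)s-d}{r}$, so its link spans at least $(k-1)s-d+1$ vertices. Therefore
\begin{equation}\label{eq:nbr}
\text{every vertex has at least $(k-1)s$ neighbors.}
\end{equation}

\begin{claim}\label{cl:typ}
All but $o(n)$ vertices of $S_0$ have $o(n)$ neighbors in $S_0$.
\end{claim}
\begin{proof}
If $d\ge3$ or $r=1$, then every supported pair lies in $\Omega(n^{k-2})$ edges by Lemma \ref{lem:local}, and the claim follows. So let $d=2$ and $k\ge4$.

Choose $\lambda\to0$ slowly. For $u\in S_0$, call $z$ \emph{exceptional} if more than $\lambda n^r$ edges through $\{u,z\}$ have at least two vertices in $S_0$. For all but $o(n)$ choices of $u$, there are $o(n)$ exceptional vertices. Fix such a $u$.

If $z$ is not exceptional, then $\nd(\{u,z\})$ is $o(1)$ for $z\in S_0$, and at most $p^r+o(1)$ for $z\in T_0$. So if an edge contains $u$ and a non-exceptional $z\in S_0$, the degree sum condition makes all its other vertices exceptional.

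Let $t\ne u$ be any vertex. Since $k\ge4$, an edge through $\{u,t\}$ with a further vertex in $S_0$ contains an exceptional vertex other than $t$. Hence $\nd(\{u,t\})\le p^r+o(1)$ for every $t$. By the degree sum condition, every supported pair through $u$ now has normalized degree at least $p^r-o(1)$. Thus all neighbors of $u$ in $S_0$ are exceptional.
\end{proof}

Call the vertices given by Claim \ref{cl:typ} \emph{typical}.

\begin{claim}\label{cl:full}
Suppose that $u$ has at most $\lambda n$ neighbors in $S_0$. Let $Q$ be a supported set with $u\in Q$ and $|Q|\le d$. Then all but $(O(\lambda)+o(1))n^{k-|Q|}$ of the $(k-|Q|)$-subsets of $T_0$ complete $Q$ to an edge.
\end{claim}
\begin{proof}
Every $d$-set through $u$ has normalized degree at most $p^r+O(\lambda)+o(1)$. As $d\ge2$, each supported $d$-set through $u$ is adjacent to another such set. So it has normalized degree at least $p^r-O(\lambda)-o(1)$.

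By Lemma \ref{lem:local}(a), smaller supported sets extend in at least $(p-o(1))n$ ways. Hence at least $(p^{k-|Q|}-O(\lambda)-o(1))n^{k-|Q|}$ ordered tuples complete $Q$. Their vertices are neighbors of $u$, so only $O(\lambda)n^{k-|Q|}$ of them meet $S_0$.
\end{proof}

Fix a small $\beta>0$. Let $S$ consist of the vertices with at most $\beta n$ neighbors in $S_0$, and let $T=V(H)\setminus S$. Typical vertices lie in $S$. By \eqref{eq:nbr}, each is a neighbor of all but $o(n)$ vertices of $T_0$. Since $|S_0|\ge n/k-o(n)$, it follows that $|T\triangle T_0|=o(n)$. We check the conditions of Lemma \ref{lem:finish}.

Condition (i) follows from Claim \ref{cl:full} for typical vertices. With $\lambda=\beta$, the same claim gives (ii) for vertices in $S$. A vertex $v\in T$ has at least $\beta n/2$ typical neighbors $u$. Applying the claim to the pairs $\{u,v\}$ gives (ii) for $v$.

For (iii), let $x=1/k$. All but $o(n^d)$ of the $d$-sets $Q\subseteq T$ lie in an edge with a typical vertex $u$. Such a $Q$ is adjacent to a set through $u$, so $\nd(Q)\ge p^r-o(1)$. Edges with two or more vertices in $S$ contribute $o(1)$ to $\nd(Q)$ on average. Those with exactly one contribute at most
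\[
r(1-p)p^{r-1}+o(1)=\frac r{k-1}\,p^r+o(1).
\]
As $r\le k-2$, there are $\Omega(n^k)$ edges inside $T$.

For (iv), let $|T|=(k-1)s-m$, where $1\le m=o(n)$. By \eqref{eq:nbr}, every vertex of $S$ has at least $m$ neighbors in $S$. A graph with minimum degree at least $m$ and at least $2m$ vertices has a matching of size $m$. So $S$ contains $m$ disjoint supported pairs. By Claim \ref{cl:full}, each is completed by $\Omega(n^{k-2})$ subsets of $T$, and we choose disjoint completions greedily.

Lemma \ref{lem:finish} gives $\nu(H)\ge s$. \qed

\section{Proof of Lemma \ref{lem:extB}}

Let $\ell=h$ and $p=hx$. For a vertex $v$, let $D(v)$ count the edges through $v$ with fewer than $h$ vertices in $T_0-v$.

\begin{claim}\label{cl:dich}
For every $\alpha>0$ there is $\beta>0$ such that the following holds for large $n$. If $D(v)\le\beta n^{k-1}$, then all but at most $\alpha n^{k-1}$ of the $k$-sets through $v$ with $h$ or $h+1$ vertices in $T_0-v$ are edges.
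\end{claim}
\begin{proof}
Choose $\beta\ll1/N\ll\delta\ll\alpha,x$. Let $U$ be a random $N$-set containing $v$, and put $G=H[U]$, $B=U\cap(T_0-v)$ and $R=U\setminus B$.

The expected number of edges of $G$ with fewer than $h$ vertices in $B$ is $O(\beta N^{k-1})+o(1)$. By Lemma \ref{lem:sample}, with probability $1-O(\delta)$ there is no such edge, $G$ has no isolated vertex, $|B|=(p+O(\delta))N$, and $\bar\sigma(G)\ge f(x)-2\delta$.

We show that, on this event, only $O(\delta)N^{k-1}$ of the specified $k$-sets in $U$ are non-edges. Taking expectations then proves the claim. Degrees below refer to $G$.

Call a $d$-set $Q$ \emph{good} if $v\in Q\subseteq R$ and $Q$ lies in an edge with exactly $h$ vertices in $B$. We first show that a good set exists. Choose an edge $e\ni v$ with $m=|e\cap R|$ as large as possible. Suppose that $m<k-h$.

If $r\le2$, then $m<d$, so two adjacent $d$-subsets of $e$ contain $e\cap R$. By maximality, their links lie in $B$. Thus $\bar\sigma(G)\le2p^r+O(\delta)$, although $2p^r<f(x)$.

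If $r\ge3$, there are two adjacent $d$-subsets of $e$ through $v$ whose completions all have at least two vertices in $B$. When $m\ge d+1$, take both inside $R$. When $m\le d$, take one containing $e\cap R$, and obtain the other by exchanging a vertex different from $v$. Hence $\bar\sigma(G)\le2\PP(\Bin(r,x)\ge2)+O(\delta)$, which is again too small.

So $m=k-h\ge d$, and a good set exists. Let $Q$ be any good set.

Suppose that $r\ge3$. Then $Q$ is adjacent to another $d$-subset of $R$. Both have normalized degree at most $f(x)/2+O(\delta)$. So all but $O(\delta)N^r$ of the $r$-sets meeting $B$ complete $Q$.

Suppose instead that $r\le2$, so that $h=r$. Take an edge through $Q$ and a vertex $t\in B$ in it. For any $z\in Q-v$, the set $Q'=Q-z+t$ is adjacent to $Q$, and
\[
\nd(Q)\le p^r+O(\delta),\qquad \nd(Q')\le\PP(\Bin(r,p)\ge r-1)+O(\delta).
\]
The main terms add up to $f(x)$, so both bounds are attained up to $O(\delta)$. Thus all but $O(\delta)N^r$ of the $r$-subsets of $B$ complete $Q$; in particular, all but $O(\delta)N$ vertices of $B$ can serve as $t$. Likewise, all but $O(\delta)N^r$ of the $r$-sets with at least $r-1$ vertices in $B$ complete $Q'$.

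In both cases, for each $z\in Q-v$, the set $Q-z+z'$ is good for all but $O(\delta)N$ vertices $z'\in R$. Replacing the $d-1$ vertices of $Q-v$ in turn, we find that all but $O(\delta)N^{d-1}$ of the $d$-subsets of $R$ through $v$ are good. The descriptions of the links of $Q$ and $Q'$ now give the required bound on non-edges.
\end{proof}

All but $o(n)$ vertices $v\in S_0$ have $D(v)=o(n^{k-1})$. Since $h+1<k$, Claim \ref{cl:dich} yields
\begin{equation}\label{eq:dense}
\text{all but $o(n^k)$ of the $k$-sets with $h$ or $h+1$ vertices in $T_0$ are edges.}
\end{equation}

We need one more fact when $h=2$. A heavy $d$-set in $S_0$ has normalized degree at least $2x-o(1)$, and completions inside $T_0$ supply at most $4x^2+o(1)$ of this. So it lies in $\Omega(n^2)$ edges with fewer than two vertices in $T_0$. There are therefore only $o(n^d)$ such sets. Any supported set of size $k-1=d+1$ contains a heavy set. Hence
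\begin{equation}\label{eq:two}
\text{if $h=2$, every vertex $v$ lies in $o(n^{k-1})$ edges that avoid $T_0-v$.}
\end{equation}

Fix a small $\alpha$, and then a small $\beta$ as in Claim \ref{cl:dich}. Let $T=\{v:D(v)>\beta n^{k-1}\}$ and $S=V(H)\setminus T$. By \eqref{eq:dense} and $h$-extremality, $|T\triangle T_0|=o(n)$.

Conditions (i) and (iii) of Lemma \ref{lem:finish} follow from \eqref{eq:dense}. Condition (ii) follows from Claim \ref{cl:dich} for vertices in $S$, and from the definition of $T$ and \eqref{eq:two} for vertices in $T$.

It remains to check (iv). Let $|T|=hs-m$ with $1\le m=o(n)$. Call an edge \emph{deficient} if it has fewer than $h$ vertices in $T$. By the definition of $S$ and \eqref{eq:two}, each vertex lies in at most $(\beta+o(1))n^{k-1}$ deficient edges.

Every standard edge contains an adjacent pair of the kind that attained the minimum in Section 2. By the formulas there, non-deficient edges contribute at most
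\[
\sd(H^h_{n,s})-c(m-1)n^{r-1}
\]
to its degree sum, where $c=c(k,x)>0$. So one set of the pair lies in more than $c(m-1)n^{r-1}/2$ deficient edges. For $m=1$, this gives the one edge needed.

For $m\ge2$, the $\Omega(n^k)$ standard edges give $\Omega(n^d)$ such sets. Hence there are at least $c'mn^{k-1}$ deficient edges, where $c'=c'(k,x)>0$ does not depend on $\beta$. Fewer than $m$ edges meet at most $km(\beta+o(1))n^{k-1}$ deficient edges. We may assume that $\beta<c'/(2k)$, so a maximal matching of deficient edges has size at least $m$.

Lemma \ref{lem:finish} gives $\nu(H)\ge s$. This proves Lemma \ref{lem:extB}, and with it Theorem \ref{thm:main}. \qed

\end{document}
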